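\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Matrix models in arbitrary large representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the leading semiclassical dimension of the lowest operator in an arbitrary large representation of the $SU(N)$ Hermitian matrix model in $2+1$ dimensions, for every $N$ and every stable sextic potential. We minimize over all field configurations and prove that the result depends only on the smallest self-conjugate weight majorizing the highest weight. The next term is governed by a constrained harmonic-map problem, which we solve for an infinite family of representations. For $SU(3)$, the ground state in a non-self-conjugate representation is inhomogeneous and lies below the known solutions already at order $Q^{3/2}$.
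\end{abstract}

\tableofcontents

\section{Introduction}

A conformal field theory with a global symmetry often becomes semiclassical at large charge. The lowest operator of a given charge corresponds to a dense state on the sphere, and its dimension can be expanded in inverse powers of the charge~\cite{HORW,MPRS}. For a non-Abelian symmetry the sectors are irreducible representations, and the coefficients of the expansion are functions of the direction of the highest weight. Computing these functions requires the ground state in each direction. A solution of the equations of motion with the right charges gives only an upper bound.

\bigskip

In vector models, homogeneous states describe the symmetric traceless representations~\cite{ALOR}. The others need inhomogeneous states, which have been studied for $O(4)$ on the torus~\cite{HKMW} and, near the symmetric representations, on the sphere~\cite{BCOR}. Loukas, Orlando and Reffert~\cite{LOR} applied the method to a traceless Hermitian matrix. For $SU(3)$ they found a one-parameter family of homogeneous solutions with
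\begin{equation}\label{eq:old}
 D(Q)=\frac{c_{3/2}}{2\sqrt\pi}\,Q^{3/2}+2\sqrt\pi\,c_{1/2}\,Q^{1/2}-0.0937+O(Q^{-1/2}),
\end{equation}
where the coefficients are independent of the parameter. They also found that part of this family is unstable in a wedge of coupling space. Loukas~\cite{Loukas} then constructed homogeneous $SU(N)$ solutions with $\lfloor N/2\rfloor$ independent charges, which belong to self-conjugate representations. Related saddles appear in the $U(N)\times U(N)$ model~\cite{Antipin}, and the difference between fixing one charge and fixing a whole ray of charges was recently stressed for theories with moduli spaces~\cite{PS}. As far as we know, neither the generic representation of the matrix model nor the global minimality of the known solutions has been treated.

\bigskip

In this article we minimize the energy without an ansatz. A sharp inequality for commutators~\cite{MSZ} gives a lower bound valid for all configurations. We reach this bound, to leading order, by letting the orientation of a homogeneous condensate vary over the sphere in a way dictated by Horn's theorem~\cite{Horn}. Writing the highest weight as $Q\lambda$, with the positive entries of $\lambda$ summing to one, we obtain the following results.
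\begin{itemize}
\item For every $N$, every stable potential and every $\lambda$, the coefficient $c_{3/2}(\lambda)$ is given by the finite-dimensional formula~\eqref{eq:c32}. It satisfies $c_{3/2}(\lambda)=c_{3/2}(\lambda^\sharp)$, where $\lambda^\sharp$ is the smallest self-conjugate weight that majorizes $\lambda$. All $N-1$ charges are arbitrary.
\item The coefficient $c_{1/2}(\lambda)$ is the minimum energy of a constrained non-linear sigma model, Eq.~\eqref{eq:c12}. For an infinite family of representations we find the minimum exactly.
\item For $SU(3)$ with Dynkin labels $m_1\ge m_2$, the leading term depends on $Q=(2m_1+m_2)/3$ alone. If $m_1\neq m_2$, the solutions of~\cite{LOR} are not ground states, and they overestimate the dimension by a factor that reaches $(3/2)^{3/2}\approx1.84$. We also find the ground state in the wedge of instability, where it breaks $\Phi\to-\Phi$.
\end{itemize}

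These are theorems about the classical fixed-charge energy, which is the quantity computed in~\cite{LOR,Loukas}. It is the leading term of the dimension when all couplings are of order $g^2$ and $g\to0$ at fixed $gQ$~\cite{Badel}. Our statements about the order $Q^0$ and about strong coupling use effective field theory and assume, as does~\cite{LOR}, that the symmetry-breaking pattern of the linear model persists.

\bigskip

Section~\ref{sec:lsm} derives the leading term in the linear sigma model. Section~\ref{sec:nlsm} passes to the non-linear sigma model and obtains the subleading terms. Section~\ref{sec:fusion} gives a fusion coefficient, and Section~\ref{sec:concl} concludes. Two proofs are collected in the appendices.

\section{Linear sigma model}\label{sec:lsm}

Let $\Phi$ be a traceless Hermitian $N\times N$ matrix with conjugate momentum $\Pi$, and let $\|X\|^2=\Tr X^\dagger X$. On the unit sphere the Hamiltonian is
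\begin{align}
 H&=\int_{S^2}\Big[\tfrac12\|\Pi\|^2+\tfrac12\|\nabla\Phi\|^2+\tfrac18\|\Phi\|^2+V(\Phi)\Big],\\
 V&=g_1\Tr\Phi^6+g_2(\Tr\Phi^3)^2+g_3\Tr\Phi^4\Tr\Phi^2+g_4(\Tr\Phi^2)^3 .
\end{align}
We assume only stability, that is, $V(\Phi)>0$ for $\Phi\neq0$.

The highest weight of a representation is the list of row lengths of its Young diagram, minus their mean. We write it as $Q\lambda$, with
\begin{equation}
 \lambda=\diag(\lambda_1\ge\dots\ge\lambda_N),\qquad \sum_i\lambda_i=0,\qquad \tfrac12\sum_i|\lambda_i|=1 .
\end{equation}
The adjoint has $Q=1$. A highest-weight state corresponds classically to the constraint $\int i[\Phi,\Pi]=Q\lambda$. We define $E(Q,\lambda)$ as the infimum of $H$ over all $\Phi\in H^1(S^2)$ and $\Pi\in L^2(S^2)$ that obey it.

Set $\rho=Q/4\pi$, $\Phi=\rho^{1/4}\phi$ and $\Pi=\rho^{3/4}\varpi$, and denote the average over the sphere by $\av{\,\cdot\,}$. The problem becomes
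\begin{equation}\label{eq:H}
\begin{gathered}
 H=\frac{Q^{3/2}}{2\sqrt\pi}\,\big\langle\tfrac12\|\varpi\|^2+V(\phi)\big\rangle
 +2\sqrt\pi\,Q^{1/2}\big\langle\tfrac12\|\nabla\phi\|^2+\tfrac18\|\phi\|^2\big\rangle,\\
 \av{i[\phi,\varpi]}=\lambda .
\end{gathered}
\end{equation}

\subsection{Homogeneous states and a lower bound}

\paragraph{Chemical potentials.}
For a traceless Hermitian matrix $\mu$ define
\begin{equation}
 P(\mu)=\max_\phi\Big[\tfrac12\|[\mu,\phi]\|^2-V(\phi)\Big],\qquad
 U_\mu(\phi)=V(\phi)-\tfrac12\|[\mu,\phi]\|^2+P(\mu)\ge0 .
\end{equation}
Since $\Tr(\mu\,i[\phi,\varpi])=\Tr(\varpi\,i[\mu,\phi])$, every configuration with charge $\lambda$ satisfies
\begin{equation}\label{eq:square}
 \big\langle\tfrac12\|\varpi\|^2+V\big\rangle=\Tr\mu\lambda-P(\mu)
 +\big\langle\tfrac12\|\varpi-i[\mu,\phi]\|^2+U_\mu(\phi)\big\rangle .
\end{equation}
Each $\mu$ therefore gives a lower bound on the energy. We now compute $P$ and choose the best $\mu$.

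\paragraph{Block states.}
Let $n=\lfloor N/2\rfloor$ and $\bar k=N+1-k$. For $a\in\mathbb R^N$ with zero sum and $k\le n$, put
\begin{equation}
 d_k=\tfrac12(a_k+a_{\bar k}),\qquad \alpha_k=\tfrac12(a_k-a_{\bar k}),\qquad y_k(a)=2\alpha_k^2 .
\end{equation}
Given $s\in\mathbb R^n$, the \emph{block state} $(a,s)$ is the homogeneous configuration with
\begin{equation}\label{eq:block}
 \phi=d_k+\alpha_k\sigma_1,\qquad \varpi=-s_k\alpha_k\sigma_2
\end{equation}
on the span of the basis vectors $e_k,e_{\bar k}$. For odd $N$, the middle entry of $\phi$ is $a_{n+1}$ and that of $\varpi$ is zero. The matrix $\phi$ has eigenvalues $a_i$, and $\varpi=i[\mu,\phi]$ for any diagonal $\mu$ with $\mu_k-\mu_{\bar k}=s_k$. The charge density is $s_ky_k\sigma_3$ in block $k$, and $\|\varpi\|^2=\sum_ks_k^2y_k$. The multi-charge solutions of~\cite{Loukas} have this form with $d_k=0$.

\paragraph{The pressure.}
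For a Hermitian matrix $X$, let $s_k(X)$ be its $k$-th largest eigenvalue minus its $k$-th smallest. Then
\begin{equation}\label{eq:comm}
 \|[\mu,\phi]\|^2\le\tfrac12\sum_{k=1}^n s_k(\mu)^2s_k(\phi)^2 .
\end{equation}
This is a consequence of an inequality of Massey, Stojanoff and Z\'arate~\cite{MSZ}; see also~\cite{HS}. Appendix~\ref{app:comm} gives a short proof. Block matrices saturate~\eqref{eq:comm}, so
\begin{equation}\label{eq:p}
 P(\mu)=p(s(\mu)),\qquad p(s)=\max_a\Big[\tfrac12\sum_{k=1}^ns_k^2\,y_k(a)-V(\diag a)\Big],
\end{equation}
where $a$ runs over all vectors with zero sum. The function $p$ is convex, even in each $s_k$, symmetric under permutations, and grows like $|s|^3$. Only $n$ of the $N-1$ chemical potentials enter it.

\paragraph{The self-conjugate majorant.}
Let $\Lambda_j=\lambda_1+\dots+\lambda_j$. Let $M_k$ be the smallest concave non-decreasing sequence on $\{0,\dots,n\}$ with $M_0=0$ and
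\begin{equation}
 M_k\ge\max(\Lambda_k,\Lambda_{N-k}) .
\end{equation}
Put $q_k=M_k-M_{k-1}$ and $q_{n+1}=0$, and define
\begin{equation}
 \lambda^\sharp=\diag(q_1,\dots,q_n,-q_n,\dots,-q_1),
\end{equation}
with a zero inserted in the middle for odd $N$. The partial sums of $\lambda^\sharp$ are $M_{\min(j,N-j)}\ge\Lambda_j$, so $\lambda^\sharp$ majorizes $\lambda$. By construction it is the smallest self-conjugate ordered weight that does so. We have $\sum_kq_k=1$. For example, $q_1=1$ for $N=3$, and $q_1=1-q_2=\max(\lambda_1,-\lambda_N)$ for $N=4,5$.

If $q_k>q_{k+1}$, then $M_k=\max(\Lambda_k,\Lambda_{N-k})$, since otherwise $M_k$ could be lowered.

\paragraph{The lower bound.}
Define
\begin{equation}\label{eq:c32}
 c_{3/2}(\lambda)=\max_{s\in\mathbb R^n}\big[\,s\cdot q-p(s)\big].
\end{equation}
By the symmetries of $p$ we can take a maximizer with $s_1\ge\dots\ge s_n\ge s_{n+1}:=0$. Average $s$ over each run of equal $q_k$, and set $s_k=0$ where $q_k=0$. This preserves $s\cdot q$ and the ordering, and by convexity it does not increase $p$. We may therefore assume that $s_k>s_{k+1}$ only when $q_k>q_{k+1}$.

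Now build a traceless diagonal $\mu$ as follows. For each $k\le n$, choose $j=k$ or $j=N-k$, whichever has the larger $\Lambda_j$, and set $\mu_j-\mu_{j+1}=s_k-s_{k+1}$. Set all remaining gaps to zero. Then $s(\mu)=s$, and summation by parts gives
\begin{equation}
 \Tr\mu\lambda=\sum_j(\mu_j-\mu_{j+1})\Lambda_j=\sum_k(s_k-s_{k+1})M_k=s\cdot q .
\end{equation}
Hence $\Tr\mu\lambda-P(\mu)=c_{3/2}(\lambda)$. By~\eqref{eq:H} and~\eqref{eq:square},
\begin{equation}\label{eq:lower}
 E(Q,\lambda)\ge\frac{c_{3/2}(\lambda)}{2\sqrt\pi}\,Q^{3/2}.
\end{equation}
We keep these $s$ and $\mu$ from now on.

\subsection{Inhomogeneous ground states}\label{sec:inhom}

The maximum condition in~\eqref{eq:c32} says that $q$ is a subgradient of $p$ at $s$. The subgradients of a maximum of smooth convex functions over a compact set are the convex combinations of the gradients of the functions that attain it~\cite{HUL}. In~\eqref{eq:p} the vector $a$ can be confined to a compact set because $V$ is stable. By Carath\'eodory's theorem there are therefore maximizers $a^{(0)},\dots,a^{(n)}$ of~\eqref{eq:p} and weights $f_i\ge0$ with
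\begin{equation}\label{eq:mix}
 q_k=\sum_if_i\,s_k\,y_k(a^{(i)}),\qquad\sum_if_i=1 .
\end{equation}
Call the corresponding block states $(\phi_i,\varpi_i)$. Their weighted mean charge density is $\lambda^\sharp$. For each of them, $\frac12\|\varpi_i\|^2+V(\phi_i)=\sum_ks_k^2y_k(a^{(i)})-p(s)$, so the weighted mean of this quantity is $s\cdot q-p(s)=c_{3/2}(\lambda)$. It remains to turn the charge $\lambda^\sharp$ into $\lambda$ at a small cost in energy.

\paragraph{The twist.}
Horn's theorem~\cite{Horn} states that a real vector majorized by the spectrum of a real symmetric matrix is the diagonal of some orthogonal conjugate of that matrix. Choose $O$ such that $O\lambda^\sharp O^T$ has diagonal $\lambda$, and let
\begin{equation}
 T(\tau)=\diag(e^{i\tau},e^{2i\tau},\dots,e^{Ni\tau})\,O .
\end{equation}
Averaging over $\tau$ removes all off-diagonal entries, so
\begin{equation}\label{eq:twist}
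 \frac1{2\pi}\int_0^{2\pi}d\tau\;T\lambda^\sharp T^\dagger=\lambda .
\end{equation}

\paragraph{A single phase.}
Suppose that one block state $(\phi_0,\varpi_0)$ suffices in~\eqref{eq:mix}. Let $\theta$ be the polar angle. Then $\tau=\pi(1+\cos\theta)$ is uniformly distributed over the sphere, and
\begin{equation}\label{eq:trial}
 \phi=T\phi_0T^\dagger,\qquad\varpi=T\varpi_0T^\dagger
\end{equation}
has charge exactly $\lambda$. The first average in~\eqref{eq:H} equals $c_{3/2}(\lambda)$, and the second is bounded. The bound~\eqref{eq:lower} is thus reached up to $O(Q^{1/2})$.

\paragraph{Several phases.}
In general, cut the sphere along circles of latitude into $n+1$ bands of area fractions $(1-\epsilon)f_i$. Separate them by $n$ strips and close them by two polar caps, each of area fraction $\epsilon/(n+2)$. This time let $\tau$ be the azimuth. In band $i$ set
\begin{equation}
 \phi=T\phi_iT^\dagger,\qquad\varpi=(1-\epsilon)^{-1}T\varpi_iT^\dagger .
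\end{equation}
In the strips and caps set $\varpi=0$, and let $T^\dagger\phi T$ interpolate linearly in $\theta$ between its neighbouring values, taking the value zero at the poles.

By~\eqref{eq:mix} and~\eqref{eq:twist}, the charge is exactly $\lambda$. The first average in~\eqref{eq:H} is $c_{3/2}(\lambda)+O(\epsilon)$. Each strip has width at least $2\epsilon/(n+2)$, so the polar gradient contributes $O(1/\epsilon)$ to the second average. The azimuthal gradient contributes $O(\log(1/\epsilon))$. These estimates are uniform in $\lambda$, because $s$ and the $a^{(i)}$ stay bounded. The excess energy is $O(\epsilon Q^{3/2}+Q^{1/2}/\epsilon)$, and we choose $\epsilon=Q^{-1/2}$.

\paragraph{The leading term.}
We have proved that, for every $N$ and every stable $V$, there is a constant $C$ such that for all $\lambda$ and all $Q\ge4$,
\begin{equation}\label{eq:main}
 \boxed{\;0\le E(Q,\lambda)-\frac{c_{3/2}(\lambda)}{2\sqrt\pi}\,Q^{3/2}\le C\,Q,\qquad c_{3/2}(\lambda)=c_{3/2}(\lambda^\sharp)\;}
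\end{equation}
with $c_{3/2}$ given by~\eqref{eq:p} and~\eqref{eq:c32}. When a single phase suffices, $CQ$ improves to $CQ^{1/2}$.

\subsection{Explicit coefficients}\label{sec:explicit}

\paragraph{Non-negative couplings.}
Let all $g_i\ge0$. Setting the $d_k$ and the middle eigenvalue to zero at fixed $\alpha_k$ lowers every even trace and makes $\Tr\phi^3$ vanish. In~\eqref{eq:p} we can therefore replace $V$ by
\begin{equation}
 W(y)=\frac{g_1}4\sum_ky_k^3+\frac{g_3}2\sum_ky_k^2\sum_ly_l+g_4\Big(\sum_ky_k\Big)^3,\qquad y_k\ge0 .
\end{equation}
This function is convex if $g_3=0$. It is also convex for all $g_3\ge0$ if $N\le9$. Indeed, with $S=\sum_ky_k$, the Hessian form of $S\sum_k y_k^2$ on a vector $v$ is
\[
 2S|v|^2+4(y\cdot v)\sum_kv_k\;\ge\;\big(4S-2\sqrt n\,|y|\big)|v|^2\;\ge\;(4-2\sqrt n)S|v|^2 .
\]

Suppose $W$ is convex. Let $y$ minimize $\sum_kq_k^2/2y_k+W(y)$, and put $s_k=q_k/y_k$, with $y_k=s_k=0$ where $q_k=0$. Then $s_k^2/2=\partial_kW$ where $y_k>0$, and $s_k^2/2\le\partial_kW$ elsewhere. By convexity, $y$ attains the maximum in~\eqref{eq:p}, so $q=(s_ky_k)$ is a subgradient of $p$ at $s$. A single phase therefore suffices, and
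\begin{equation}
 c_{3/2}(\lambda)=\min_{y\ge0}\Big[\sum_k\frac{q_k^2}{2y_k}+W(y)\Big].
\end{equation}
For the single-trace potential $g_1\Tr\Phi^6$ this gives, for all $N$ and all representations,
\begin{equation}
 c_{3/2}(\lambda)=\frac23\Big(\frac{3g_1}2\Big)^{1/4}\sum_kq_k^{3/2}.
\end{equation}

The same argument applies if the curvature term $\|\phi\|^2/8\rho$ is included in $V$, since this only adds a linear term to $W$. For $\lambda=\lambda^\sharp$ no twist is needed. Thus for non-negative couplings with convex $W$, the homogeneous block solutions are exact global minima in every self-conjugate representation, at every $Q$.

\paragraph{One positive charge.}
Return to arbitrary stable couplings and consider
\begin{equation}\label{eq:family}
 \lambda=\diag(1,-x_{N-1},\dots,-x_1),\qquad x_1\ge x_2\ge\dots\ge0,\qquad\sum_jx_j=1 .
\end{equation}
Here $q=(1,0,\dots,0)$ and $\mu=s_1(e_1e_1^\dagger-1/N)$. Let $w=\min_aV(\diag a)/y_1(a)^3$. Then $p=\max_y(s_1^2y/2-wy^3)$, which gives
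\begin{equation}\label{eq:w}
 c_{3/2}=\tfrac23(6w)^{1/4},\qquad y_1=\frac1{s_1}=\frac2{3c_{3/2}} .
\end{equation}
All maximizers have the same $y_1$, so a single phase suffices. For $g_i\ge0$ we have $w=g_1/4+g_3/2+g_4$, and the only minimizing spectrum is $(\alpha_1,0,\dots,0,-\alpha_1)$.

Since $c_{3/2}$ is independent of the $x_j$, we obtain relations that contain no coupling. In Dynkin labels, for example,
\begin{equation}\label{eq:ratio}
 \lim_{k\to\infty}\frac{E[Nk,0,\dots,0]}{E[k,0,\dots,0,k]}=(N-1)^{3/2}.
\end{equation}

\paragraph{The $SU(3)$ model.}
Charge conjugation, $\Phi\to\Phi^T$, lets us assume $m_1\ge m_2$. Every representation is then of the form~\eqref{eq:family}, with $(x_1,x_2)=(1-x,x)$ and
\begin{equation}
 Q=\frac{2m_1+m_2}3,\qquad x=\frac{m_1-m_2}{2m_1+m_2}\in[0,\tfrac12].
\end{equation}
The general stable potential is
\begin{equation}
 V=\frac{g_0}6\Big[(\Tr\Phi^2)^3-6\kappa(\Tr\Phi^3)^2\Big],\qquad g_0>0,\quad\kappa<1 .
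\end{equation}
The parameter $\delta$ of~\cite{LOR} is $9(1-\kappa)$. The ordered eigenvalues are $(d+\alpha,-2d,d-\alpha)$, with $\eta:=3d^2/\alpha^2\le\frac13$, and
\begin{equation}
 6V/y_1^3=g_0\big[(1+\eta)^3-\kappa\,\eta(3-\eta)^2\big].
\end{equation}
The derivative in $\eta$ is $3g_0[(1+\eta)^2-\kappa(3-\eta)(1-\eta)]$. On $[0,\frac13]$ it is positive for $\kappa\le0$ and increasing for $\kappa>0$. The minimum is therefore unique and lies at
\begin{equation}\label{eq:eta}
 \eta=\begin{cases}0,&\kappa\le\frac13,\\[3pt]
 \dfrac{3\kappa-1}{1+2\kappa+\sqrt{\kappa^2+8\kappa}},&\frac13<\kappa<1,\end{cases}
\end{equation}
so that
\begin{equation}\label{eq:su3c}
 c_{3/2}=\tfrac23\,g_0^{1/4}\big[(1+\eta)^3-\kappa\,\eta(3-\eta)^2\big]^{1/4}.
\end{equation}

The range $\frac13<\kappa<1$ is exactly the wedge $0<\delta<6$ in which~\cite{LOR} found unstable modes. The ground state there has $\Tr\Phi^3\ne0$. It is absent from~\cite{LOR} because the condition $\Tr V'=0$ used there omits the Lagrange multiplier for $\Tr\Phi=0$.

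With the canonical normalization of the current, the solutions of~\cite{LOR} have charge
\[
 Q'\diag\big(\cos^2\tfrac\vartheta2,\,-\cos\vartheta,\,-\sin^2\tfrac\vartheta2\big)
\]
and leading energy $\frac23g_0^{1/4}Q'^{3/2}/(2\sqrt\pi)$. Ordering the three entries shows that $Q'$ equals either $m_1$ or $m_1+m_2$. Since $m_1=(1+x)Q$, these solutions exceed the minimum by a factor of at least $(1+x)^{3/2}$. At their Calogero--Moser point, $m_2=0$, this factor is $(3/2)^{3/2}$.

\section{Non-linear sigma model}\label{sec:nlsm}

At leading order the field may sit anywhere on the compact set $\mathcal M=\{\phi:U_\mu(\phi)=0\}$. The next order selects a map from the sphere into $\mathcal M$.

\paragraph{The second coefficient.}
For the $\mu$ constructed above, Eqs.~\eqref{eq:H} and~\eqref{eq:square} give the exact identity
\begin{equation}\label{eq:excess}
 \frac{H-c_{3/2}Q^{3/2}/2\sqrt\pi}{2\sqrt\pi\,Q^{1/2}}
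 =\big\langle\tfrac12\|\nabla\phi\|^2+\tfrac18\|\phi\|^2\big\rangle
 +\rho\,\big\langle\tfrac12\|\varpi-i[\mu,\phi]\|^2+U_\mu\big\rangle .
\end{equation}
Call $\phi\in H^1(S^2)$ admissible if it takes values in $\mathcal M$ and $\av{[\phi,[\phi,\mu]]}=\lambda$. Define
\begin{equation}\label{eq:c12}
 c_{1/2}(\lambda)=\min_{\phi\ \mathrm{admissible}}\big\langle\tfrac12\|\nabla\phi\|^2+\tfrac18\|\phi\|^2\big\rangle,
\end{equation}
with $c_{1/2}=+\infty$ if no map is admissible. An admissible $\phi$, together with $\varpi=i[\mu,\phi]$, has the right charge and makes the last term of~\eqref{eq:excess} vanish. The infimum of~\eqref{eq:excess} is therefore at most $c_{1/2}$, for every $Q$.

The converse follows from the usual compactness argument of $\Gamma$-convergence~\cite{Braides}. Take configurations with $Q\to\infty$ on which~\eqref{eq:excess} stays bounded. The fields $\phi$ are bounded in $H^1$, so a subsequence converges weakly in $H^1$, strongly in $L^2$ and almost everywhere. Because $\rho\to\infty$, Fatou's lemma forces the limit into $\mathcal M$, and $\varpi-i[\mu,\phi]\to0$ in $L^2$. The charge constraint then passes to the limit, which is admissible. The first term of~\eqref{eq:excess} is weakly lower semicontinuous, so the lower limit of~\eqref{eq:excess} is at least $c_{1/2}$. The same compactness shows that the minimum in~\eqref{eq:c12} is attained.

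Whenever $c_{1/2}$ is finite, we conclude that
\begin{equation}\label{eq:two}
 E(Q,\lambda)=\frac{c_{3/2}(\lambda)}{2\sqrt\pi}\,Q^{3/2}+2\sqrt\pi\,c_{1/2}(\lambda)\,Q^{1/2}+o(Q^{1/2}),
\end{equation}
and that ground states converge, along subsequences, to minimizers of~\eqref{eq:c12}. The coefficient is finite whenever a single phase suffices, because~\eqref{eq:square} shows that the map~\eqref{eq:trial} is then admissible. This covers every case of Section~\ref{sec:explicit} for which we gave $c_{3/2}$ explicitly.

\paragraph{The target space.}
We now take the family~\eqref{eq:family}, either for $N=3$ with any stable couplings, or for any $N$ with $g_i\ge0$. In the second case we set $d=\eta=0$. We drop the index on $s_1$, $y_1$ and $\alpha_1$.

Here $\|[\mu,\phi]\|^2$ is $2s^2$ times the variance of $\phi$ in the state $e_1$. For a given spectrum, the variance is largest exactly when $e_1$ has weight $\frac12$ on each of the two extreme eigenvectors. Hence $\mathcal M$ consists of the matrices
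\begin{equation}\label{eq:M}
 \phi=\alpha\,(e_1u^\dagger+ue_1^\dagger)+d\,\big(3e_1e_1^\dagger+3uu^\dagger-2\big),\qquad u\perp e_1,\quad|u|=1 .
\end{equation}
If $d\neq0$ there are two components, one for each sign of $d$. An $H^1$ map stays in one of them, because $\Tr\phi^3$ is then an $H^1$ function with only two possible values.

With $Du=\nabla u-u\,(u^\dagger\nabla u)$ and $sy=1$, we find
\begin{equation}
 [\phi,[\phi,\mu]]=e_1e_1^\dagger-uu^\dagger,\quad\|\phi\|^2=y(1+\eta),\quad
 \|\nabla\phi\|^2=y\big(|\nabla u|^2+3\eta|Du|^2\big).
\end{equation}
Labelling the components of $u$ in the same order as the $x_j$, we obtain
\begin{equation}\label{eq:G}
 c_{1/2}=\frac{1+\eta+4G}{12\,c_{3/2}},\qquad
 G=\min\Big\{\big\langle|\nabla u|^2+3\eta|Du|^2\big\rangle:\ |u|=1,\ \av{u_iu_j^*}=x_i\delta_{ij}\Big\}.
\end{equation}
A constant $u$ is admissible only if $x_1=1$. For any other weight in this family, no homogeneous configuration can make the last term of~\eqref{eq:square} vanish. Homogeneous states are then too high in energy already at order $Q^{3/2}$.

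\paragraph{Closed shells.}
Let $\eta=0$, and let $\varepsilon_j=0,2,2,2,6,\dots$ be the eigenvalues of the Laplacian on $S^2$, counted with multiplicity. The non-zero components of $u$ are $u_j=\sqrt{x_j}\,\psi_j$ with orthonormal $\psi_j$. The variational principle gives $\sum_{i\le j}\av{|\nabla\psi_i|^2}\ge\sum_{i\le j}\varepsilon_i$. Multiplying by $x_j-x_{j+1}\ge0$ and summing, we get
\begin{equation}\label{eq:shell}
 G\ge\sum_jx_j\varepsilon_j .
\end{equation}
Extend the list $x_j$ by zeros, and suppose that it takes a constant value $x_{(\ell)}$ on each shell of $2\ell+1$ equal eigenvalues. Then $u_{\ell m}=\sqrt{4\pi x_{(\ell)}}\,Y_{\ell m}$ has unit norm at every point, by the addition theorem. (The same device underlies $\ell$-boson stars~\cite{stars}.) This map is admissible and saturates~\eqref{eq:shell}, so
\begin{equation}
 G=\sum_\ell(2\ell+1)\,\ell(\ell+1)\,x_{(\ell)} .
\end{equation}
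For example, take $N=L^2+1$ and the symmetric representation $[Nk,0,\dots,0]$. It has $Q=(N-1)k$ and $x_j=1/L^2$, so $G=(L^2-1)/2$ and
\begin{equation}
 c_{1/2}=\frac{2N-3}{12\,c_{3/2}} .
\end{equation}

\paragraph{The $SU(3)$ model.}
Now $G=G_\eta(x)$ depends on a single ratio of charges. Equation~\eqref{eq:shell} holds for the first term in~\eqref{eq:G} and gives $\av{|\nabla u|^2}\ge2x$. The unit vector $\vec n=u^\dagger\vec\sigma u$ has $|\av{\vec n}|=1-2x$, and $|Du|^2=\frac14|\nabla\vec n|^2$. The Poincar\'e inequality on $S^2$ then gives $\av{|Du|^2}\ge2x(1-x)$.

For an upper bound, let $\beta$ be the azimuth and use the admissible map
\begin{equation}
 u_1=\sqrt{1-A^2\sin^2\theta},\qquad u_2=A\sin\theta\,e^{i\beta},\qquad A^2=\tfrac32x .
\end{equation}
It has $\av{|\nabla u_2|^2}=2x$ and $\av{|u^\dagger\nabla u|^2}=\frac32x^2$, and
\begin{equation}
 I(x):=\av{|\nabla u_1|^2}=1-\frac x2-\frac{\sqrt{1-A^2}}A\arcsin A=\frac3{10}x^2+O(x^3).
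\end{equation}
For all $0\le x\le\frac12$ we therefore have
\begin{equation}\label{eq:bounds}
 2x+6\eta\,x(1-x)\le G_\eta(x)\le(1+3\eta)\big(2x+I(x)\big)-\tfrac92\eta\,x^2 .
\end{equation}
For $\eta=0$ the two sides differ by less than $15\%$ over the whole range. Appendix~\ref{app:small} proves that the upper bound is sharp to second order:
\begin{equation}\label{eq:small}
 G_\eta(x)=2(1+3\eta)\,x+\tfrac3{10}(1-12\eta)\,x^2+o(x^2).
\end{equation}
It also shows that the minimizers rotate. Their angular momentum is $\frac13(m_1-m_2)(1+o(1))$, in the limit $Q\to\infty$ followed by $x\to0$.

The function $G_0$ also governs the $O(4)$ model, with $2x=|j_L-j_R|/\max(j_L,j_R)$. The linear term of~\eqref{eq:small} at $\eta=0$ was found there in~\cite{BCOR}. Our quadratic coefficient $3/10$ is lower than the value $4\times0.2455$ reported in that work, which used a non-rotating profile.

\paragraph{Fluctuations.}
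The rest of this section is an effective field theory computation. We first check that $u$ is the only light field, which means that the Hessian of $U_\mu$ is non-degenerate in the directions normal to $\mathcal M$.

For $N=3$, let $\pi_1,\pi_2,\pi_3$ be the weights of $e_1$ on the eigenvectors of $\phi$. The variance is
\[
 \alpha^2-\pi_2\,\alpha^2(1-3\eta)-\big(\alpha(\pi_1-\pi_3)-3d\,\pi_2\big)^2 .
\]
Since $\eta<\frac13$, it falls off quadratically in the three normal directions that preserve the spectrum. The minimum in $y$ and $d/\alpha$ is non-degenerate unless $\kappa=\frac13$.

For $g_i\ge0$, put $\tilde y=\|[\mu,\phi]\|^2/s^2$. The inequalities $\Tr\phi^{2m}\ge2(\tilde y/2)^m$ give
\[
 V\ge w\tilde y^3+(g_3/2+g_4)\,\tilde y^2\,(\|\phi\|^2-\tilde y).
\]
The last factor is the sum of the squared moduli of all entries other than $\phi_{1j}$ and $\phi_{j1}$ with $j>1$. The Hessian is thus non-degenerate if $g_3+g_4>0$.

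In these cases the breaking pattern is $U(N-1)\to U(N-2)$. For $N=3$, the group $U(2)$ is the exact centralizer of $\mu$. All other modes have frequencies of order $\omega=s\rho^{1/2}$. Let $\mathcal A_\nu=iu^\dagger\partial_\nu u$, so that $\mathcal A_0\simeq\omega$, and let $D_\perp u$ be the part of $D_\nu u$ orthogonal to $\mathcal A_\nu$. Conformal invariance and parity leave the following terms that grow with $\omega$:
\begin{equation}\label{eq:eft}
 \mathcal L=\frac{k_1}3|\mathcal A|^3-k_2|\mathcal A|-\frac{k_1}2(1+3\eta)\,|\mathcal A|\,|D_\perp u|^2+\dots
\end{equation}
The second term is the curvature coupling. At strong coupling, $k_1$, $k_2$ and $\eta$ are independent Wilson coefficients. At fixed charge, $\rho\simeq k_1\omega^2$, and the energy density is
\[
 \tfrac23k_1^{-1/2}\rho^{3/2}+\Big[k_2k_1^{-1/2}+\tfrac12k_1^{1/2}\big(|\nabla u|^2+3\eta|Du|^2\big)\Big]\rho^{1/2}+O(\rho^{-1/2}).
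\]
This is again the variational problem~\eqref{eq:G}, with $c_{3/2}=\frac23k_1^{-1/2}$.

Expand around a minimizer $u_0$ by writing $u=e^{-i(\omega t+\chi)}\big(\sqrt{1-|\xi|^2}\,u_0+\xi\big)$ with $\xi\perp u_0$. After setting $\chi=\hat\chi/\sqrt{2k_1\omega}$ and $\xi=\hat\xi/(\sqrt{k_1}\,\omega)$, the quadratic Lagrangian is
\begin{equation}
 \mathcal L^{(2)}=\tfrac12(\partial_t\hat\chi)^2-\tfrac14(\nabla\hat\chi)^2+i\hat\xi^\dagger\partial_t\hat\xi+\dots
\end{equation}
The omitted terms are of order $\omega^{-1/2}$ if they mix $\hat\chi$ with $\hat\xi$, and of order $\omega^{-1}$ otherwise. The gradient of $u_0$ appears only in these terms. The phonon frequencies are therefore $\sqrt{\ell(\ell+1)/2}+O(1/\omega)$, and those of $\hat\xi$ are $O(1/\omega)$. At order $Q^0$ only the phonon contributes, with its usual Casimir energy $-0.0937$~\cite{HORW,Monin}. This differs from the constant proposed in~\cite{BCOR} for inhomogeneous $O(4)$ states, where the phonon was taken to propagate in one direction only.

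We arrive at
\begin{equation}\label{eq:final}
 D(Q,\lambda)=\frac{c_{3/2}}{2\sqrt\pi}\,Q^{3/2}+2\sqrt\pi\Big(c_{1/2}^{(0)}+\frac{G}{3c_{3/2}}\Big)Q^{1/2}-0.0937+O(Q^{-1/2}),
\end{equation}
where $c^{(0)}_{1/2}=k_2k_1^{-1/2}$, which equals $(1+\eta)/(12c_{3/2})$ at tree level. For $SU(3)$ this covers all representations. It reduces to~\eqref{eq:old} when $m_1=m_2$.

\section{Fusion coefficients}\label{sec:fusion}

The diagonal three-point function of a light scalar with two heavy operators is the expectation value of the scalar in the heavy state. For polynomials in $\Phi$ it can be read off from~\eqref{eq:M}, because bounded sequences in $H^1(S^2)$ have subsequences that converge in every $L^r$ with $r<\infty$.

Take the adjoint operator $\mathcal O=\Phi^2-\frac1N\Tr\Phi^2$. On $\mathcal M$, the traceless part of $\phi^2$ is
\begin{equation}
 (\alpha^2-3d^2)\Big(e_1e_1^\dagger+uu^\dagger-\frac2N\Big)+2\alpha d\,(e_1u^\dagger+ue_1^\dagger).
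\end{equation}
The last term carries Cartan charge and drops out in a state of definite weight. The constraint in~\eqref{eq:G} fixes the average of the first term, whatever the shape of the minimizer. Using~\eqref{eq:w}, we find that the expectation value in the highest-weight state, averaged over the sphere, is
\begin{equation}
 \av{\mathcal O}=\frac{1-\eta}{3c_{3/2}}\sqrt{\frac Q{4\pi}}\,\Big[\diag\big(|\lambda_1|,\dots,|\lambda_N|\big)-\frac2N+o(1)\Big].
\end{equation}
The power of $Q$ is the one found in~\cite{MPRS,LOR} for an operator of dimension one. The dependence on the representation is now fixed as well. In particular, a generic $SU(3)$ representation has two invariant couplings to an adjoint, and this formula determines their ratio with no free parameter.

\section{Conclusions}\label{sec:concl}

We have solved the classical fixed-charge problem of the $SU(N)$ matrix model at leading order, for all ranks, stable couplings and representations. The pressure depends only on the $\lfloor N/2\rfloor$ spreads of the chemical potential. As a result, a representation costs as much as its self-conjugate majorant, and the difference between the two weights is carried by a texture on the sphere.

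For $SU(3)$ the energy is
\begin{equation}
 E[m_1,m_2]=\frac{c_{3/2}}{2\sqrt\pi}\,Q^{3/2}+\frac{\sqrt\pi}{6c_{3/2}}\big(1+\eta+4G_\eta(x)\big)Q^{1/2}+o(Q^{1/2}),
\end{equation}
with $Q=(2m_1+m_2)/3$, $x=(m_1-m_2)/3Q$, and the constants given in~\eqref{eq:eta} and~\eqref{eq:su3c}. The relation~\eqref{eq:ratio} contains no coupling. For $N=3$ it predicts the ratio $2^{3/2}$, where the homogeneous solutions of~\cite{LOR} give $3^{3/2}$. It could be tested at a strongly coupled fixed point, where our conclusions depend on the assumed breaking pattern.

\bigskip

Two questions about the classical problem remain open. We have bounded $G_\eta(x)$ and expanded it to second order, but we have no closed form for it. We have also not determined for which couplings and weights several phases must coexist. In those cases, domain walls could produce a true term of order $Q$, the largest that~\eqref{eq:main} allows.

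\appendix

\section{The commutator inequality}\label{app:comm}

For a Hermitian matrix $X$, let $K_r(X)$ be the maximum of $\Tr RX$ over orthogonal projections $R$ of rank at most $r$. It is the sum of the positive parts of the $r$ largest eigenvalues, and it is subadditive in $X$.

Up to multiples of the identity, $\mu=\sum_i\gamma_iR_i$ and $\phi=\sum_j\gamma'_jS_j$. Here $R_i$ and $S_j$ project on the top $i$ and top $j$ eigenvectors, and $\gamma_i,\gamma'_j\ge0$ are the spectral gaps. We have $s_k(\mu)=\sum_i\gamma_is_k(R_i)$, where $s_k(R_i)$ is $1$ for $k\le\min(i,N-i)$ and zero otherwise. The same holds for $\phi$. We set $s_k=0$ for $k>n$.

The Hermitian form of $i[R_i,S_j]$ vanishes on the range and on the kernel of each of the two projections. It therefore has at most $m=\min(i,N-i,j,N-j)$ positive eigenvalues. Each is at most $\frac12$, because $[R_i,S_j]=\frac14[2R_i-1,2S_j-1]$ is a quarter of a commutator of unitaries. Hence
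\[
 K_r\big(i[R_i,S_j]\big)\le\tfrac12\min(r,m)=\tfrac12\sum_{k\le r}s_k(R_i)s_k(S_j).
\]
Subadditivity gives $K_r(i[\mu,\phi])\le\frac12\sum_{k\le r}s_k(\mu)s_k(\phi)$ for every $r$. The positive eigenvalues of $i[\mu,\phi]$ are thus weakly majorized by the numbers $\frac12s_k(\mu)s_k(\phi)$, and the sum of their squares is at most $\frac14\sum_ks_k(\mu)^2s_k(\phi)^2$. Exchanging $\mu$ and $\phi$ gives the same bound for the negative eigenvalues. Adding the two proves~\eqref{eq:comm}.

\section{Small charge ratio}\label{app:small}

We prove the lower bound in~\eqref{eq:small}. Let $u$ be a minimizer and let $x\to0$. The upper bound in~\eqref{eq:bounds}, together with $\av{|Du|^2}\ge2x(1-x)$, gives
\begin{equation}\label{eq:apriori}
 \av{|\nabla u|^2}\le2x+O(x^2).
\end{equation}

Write $u_j=b_j+u_j'$ with $b_j=\av{u_j}$. The Poincar\'e inequality reads
\[
 \av{|\nabla u|^2}\ge2\av{|u_1'|^2}+2x-2|b_2|^2,
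\]
so $\av{|u_1'|^2}\le|b_2|^2+O(x^2)$. Since $|b_2|^2\le x$, it follows that $|b_1|\to1$. The constraint $\av{u_1^*u_2}=0$ and the Cauchy--Schwarz inequality give $|b_1b_2|^2\le x\av{|u_1'|^2}$. Combining these estimates, $|b_2|^2=O(x^3)$.

Choose the phase so that $b_1>0$, and set $u_1=b_1+x\zeta$ and $u_2=\sqrt x\,\psi$. Then $\av{\zeta}=0$, $\av{|\psi|^2}=1$ and $|\av\psi|^2=O(x^2)$, and
\begin{equation}
 \av{|\nabla u|^2}=x\av{|\nabla\psi|^2}+x^2\av{|\nabla\zeta|^2},\qquad\av{|\nabla\psi|^2}\ge2-O(x^2).
\end{equation}
By~\eqref{eq:apriori}, $\zeta$ is bounded in $H^1$, and the part of $\psi$ with $\ell\neq1$ tends to zero in $H^1$. Along a subsequence, $\zeta\to\zeta_0$ weakly and $\psi\to\psi_0=\sqrt3\,v\cdot\hat r$ strongly in $H^1$. Here $\hat r$ is the position on the sphere and $v\in\mathbb C^3$ is a unit vector.

The function $|\psi_0|^2-1$ is a pure $\ell=2$ harmonic, with mean square
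\begin{equation}
 \nu=\tfrac15\big(1+3|v\cdot v|^2\big)\ge\tfrac15 .
\end{equation}
Subtracting the mean from $|u|^2=1$ and dividing by $x$ gives $\operatorname{Re}\zeta_0=\frac12(1-|\psi_0|^2)$ in the limit. Lower semicontinuity then yields
\begin{equation}\label{eq:first}
 \liminf\frac{\av{|\nabla u|^2}-2x}{x^2}\ge\frac64\,\nu .
\end{equation}

Next, $|Du|^2=|\nabla(u_1^*u_2)|^2+\big|\nabla|u_2|^2\big|^2$. The function $u_1^*u_2$ has zero mean and mean square $x-x^2\av{|\psi|^4}$. Applying the Poincar\'e inequality to it, we get
\begin{equation}\label{eq:second}
 \liminf\frac{\av{|Du|^2}-2x}{x^2}\ge-2(1+\nu)+6\nu=4\nu-2 .
\end{equation}
By~\eqref{eq:first} and~\eqref{eq:second}, the coefficient of $x^2$ in $G_\eta$ is at least
\[
 \tfrac32\nu+3\eta(4\nu-2)\ge\tfrac3{10}(1-12\eta).
\]
This matches the upper bound in~\eqref{eq:bounds} and proves~\eqref{eq:small}.

The match forces $v\cdot v=0$, so $\psi_0$ is proportional to $Y_{1,1}$ about some axis. On~\eqref{eq:M}, the angular momentum about an axis with azimuth $\beta$ is, up to a sign convention,
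\[
 Q\,\av{\operatorname{Im}u^\dagger\partial_\beta u}=Q\big(x\av{\operatorname{Im}\psi^*\partial_\beta\psi}+O(x^2)\big).
\]
Its magnitude is therefore $Qx\,(1+o(1))$, and $Qx=(m_1-m_2)/3$.

\end{document}
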